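# Spin-parity order of the narrow $\Omega_b$ states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Strong-decay calculations place the four narrow $\Omega_b$ peaks seen by LHCb in two heavy-quark doublets, but do not tell which peak carries which spin. We derive the order analytically from the chromomagnetic interaction of the $b$ quark, for $\lambda$-mode wave functions and a broad class of potentials. We find the following. (i) In each doublet the higher spin is heavier, mixing included. Hence $\Omega_b(6316)$, $\Omega_b(6330)$, $\Omega_b(6340)$ and $\Omega_b(6350)$ have $J^P=1/2^-$, $3/2^-$, $3/2^-$ and $5/2^-$. If the doublet labels are dropped, this is still the only possible order, provided that the $j=2$ centroid lies above the $j=1$ centroid and the $\Omega_b^*$–$\Omega_b$ splitting is at most 35 MeV. (ii) The $j=1$ splitting is at most $3/4$ of the ground-state hyperfine splitting, with equality for oscillator wave functions. This gives $M(\Omega_b^*)-M(\Omega_b)\ge19.6\pm0.7$ MeV. (iii) The four masses fix the mixing between the $j$-$j$ states. With the chiral quark model coupling, $\Gamma[\Omega_b(6316)\to\Xi_b\bar K]\lesssim1$ MeV wherever the broad $1/2^-$ partner lies. (iv) The three $1D$ doublet splittings are positive and obey a parameter-free sum rule.

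## I. INTRODUCTION

In a baryon with one heavy quark, the angular momentum $j$ of the light quarks is nearly conserved, and the levels form doublets with $J=j\pm1/2$ [1]. Strong decays are governed by $j$. They can therefore identify a doublet, but can hardly separate its two members.

The excited $\Omega_b$ states show this difficulty clearly. The LHCb Collaboration found four peaks in the $\Xi_b^0K^-$ spectrum [2], with masses and widths (in MeV)

$$
\begin{aligned}
\Omega_b(6316):&\quad M=6315.64\pm0.31,&&\Gamma<2.8,\\
\Omega_b(6330):&\quad M=6330.30\pm0.28,&&\Gamma<3.1,\\
\Omega_b(6340):&\quad M=6339.71\pm0.26,&&\Gamma<1.5,\\
\Omega_b(6350):&\quad M=6349.88\pm0.35,&&\Gamma=1.4^{+1.0}_{-0.8}.
\end{aligned}\tag{1}
$$

The errors are statistical and the limits are at 90% confidence level. The two lower peaks have global significances below $3\sigma$.

Using the chiral quark model, Xiao, Wang, Liu and Zhong [3] identified the lower pair with the $1P$ doublet $j=1$ and the upper pair with the doublet $j=2$. They found the fifth state, $j=0$, to be broad, and left the spins within both doublets open. The quark pair creation model gives a similar picture [4].

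Later studies disagree about the spins. Karliner and Rosner [5] and Jia, Pan and Pang [6] fitted the spin couplings and preferred $(1/2,1/2,3/2,3/2)$, in order of increasing mass. For a broad $j=0$ state, Ref. [5] judged $(1/2,3/2,3/2,5/2)$ the most plausible of 24 permutations. QCD sum rules gave $(3/2,1/2,5/2,3/2)$ [7], and a recent sum-rule analysis again puts $5/2^-$ at 6340 MeV [8]. A relativized three-body calculation puts it at 6350 MeV [9]. A coupled-channel calculation suggests that the $j=0$ state lies below the $\Xi_b\bar K$ threshold [10]. Each of these conclusions depends on a particular parameter set or on a judgment about which couplings are reasonable.

The order $(1/2,3/2,3/2,5/2)$ has thus been proposed before. The aim of the present work is to show that it is forced throughout a class of models, and to derive new relations that test it. We extend to a spin-1 diquark the folding method that Isgur used for $\Lambda_Q$ baryons [11]. The three heavy-quark spin couplings, which are independent parameters in Refs. [5,6], then obey an exact identity and definite bounds. For a Coulomb force and oscillator wave functions, it has long been known that $P$-wave spin forces can be expressed through the ground-state splitting [12]. We obtain an inequality that needs neither choice.

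Section II states the assumptions and derives the spin interaction. Section III applies it to the $1P$, $1S$ and $1D$ states, and Sec. IV summarizes the results and their limits.

## II. THE MODEL

We place the heavy quark at the origin and the strange quarks at $\mathbf r_{1,2}=\mathbf r\pm\boldsymbol\rho/2$, with momenta $\mathbf p_{1,2}=\mathbf P/2\pm\mathbf p$. We write $\mathbf n=\mathbf r/r$, $\mathbf L=\mathbf r\times\mathbf P$, $\mathbf s=\mathbf s_1+\mathbf s_2$ and $\mathbf j=\mathbf L+\mathbf s$. The assumptions are as follows.

**(a)** At order $1/m_Q$ the heavy-quark spin enters through the Breit–Fermi interaction [13], $H_Q=\mathbf S_Q\cdot\mathbf B$, with

$$
\mathbf B=\frac1{m_sm_Q}\sum_{i=1,2}\Big[\nabla V(r_i)\times\mathbf p_i+\mathbf s_i\nabla^2V(r_i)-(\mathbf s_i\cdot\nabla)\nabla V(r_i)\Big].\tag{2}
$$

Here $V$ is the Lorentz-vector part of the $sQ$ potential, and $\nabla^2V$ is nonnegative, nonincreasing and not identically zero. This covers one-gluon exchange, with or without Gaussian smearing, plus any vector confinement $\propto r^\nu$ with $0<\nu\le2$. Scalar confinement couples to $\mathbf S_Q$ only at order $1/m_Q^2$. The spin forces are diagonalized within each orbital multiplet.

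**(b)** The states are $\lambda$ modes with $s=1$ and spatial wave function $\psi(\rho)R_L(r)Y_{LM}(\mathbf n)$. The function $\psi$ is real, with $\psi^2$ nonincreasing. Otherwise $\psi$ and $R_L$ are arbitrary.

**(c)** The peaks in Eq. (1) are the four narrow members of the $1P$ multiplet. The $j=0$ configuration couples strongly to $\Xi_b\bar K$, with an on-shell width $\Gamma_0\ge40$ MeV in the region of the peaks. Reference [3] finds 126 MeV at 6316 MeV, and Ref. [4] finds much more.

When we relate different multiplets we also use:

**(d)** The multiplets share the same $\psi$, and the $R_L$ are the nodeless solutions in one confining potential $U(r)$. This potential is at most Coulombic at the origin, with $U'>0$ and $U'/r$ nonincreasing. Cornell, logarithmic, linear and oscillator potentials all qualify.

Interactions that do not involve $\mathbf S_Q$ conserve $j$ and do not depend on $J$. We keep their contributions as free energies $E_j$.

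*Reduction of the spin interaction.* Define the folded potential and its Laplacian,

$$
W(r)=\int d^3\rho\,\psi^2(\rho)\,V(|\mathbf r+\boldsymbol\rho/2|),\qquad\sigma=\nabla^2W .\tag{3}
$$

We average Eq. (2) over $\psi$. The terms containing $\mathbf p$ are proportional to $\int d^3\rho\,\nabla V\times\nabla_\rho\psi^2$, which vanishes on integrating by parts because a gradient has no curl. In the spin triplet each $\mathbf s_i$ acts as $\mathbf s/2$. Therefore

$$
\begin{aligned}
m_sm_Q\,\mathbf B&=\nabla W\times\mathbf P+\mathbf s\nabla^2W-(\mathbf s\cdot\nabla)\nabla W\\
&=\frac{W'}r(\mathbf L+2\mathbf s)-\Big(\frac{3W'}r-\sigma\Big)\mathbf s_\perp ,
\end{aligned}\tag{4}
$$

where $\mathbf s_\perp=\mathbf s-\mathbf n(\mathbf n\cdot\mathbf s)$. The radial average $\langle\cdots\rangle_L$ gives

$$
\mathbf B=a\,(\mathbf L+2\mathbf s-3t\,\mathbf s_\perp),\qquad
a=\frac{\langle W'/r\rangle_L}{m_sm_Q},\qquad
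t=1-\frac{\langle\sigma\rangle_L}{3\langle W'/r\rangle_L}.\tag{5}
$$

The function $\sigma$ is the convolution of two nonnegative, radially nonincreasing functions. Each of these is a superposition of indicator functions of balls, and the overlap of two balls does not grow with their separation. Hence $\sigma$ is nonnegative and nonincreasing. Moreover,

$$
\frac{3W'(r)}r=\frac3{r^3}\int_0^r\sigma(x)\,x^2dx\tag{6}
$$

is the mean of $\sigma$ over the ball of radius $r$. It is therefore positive, nonincreasing and at least $\sigma(r)$. We conclude that

$$
a>0,\qquad0\le t\le1.\tag{7}
$$

In the notation of Ref. [5], the spin-orbit, tensor and contact couplings are $a_2=a$, $b=at$ and $c=2a(1-t)$. They satisfy $c+2b=2a_2$ for any size of the diquark.

*The $1P$ mass matrices.* For $L=1$ one has $n_\alpha n_\beta=\frac35\delta_{\alpha\beta}-\frac15\{L_\alpha,L_\beta\}$, so that

$$
\mathbf s_\perp=\tfrac25\mathbf s+\tfrac15\{\mathbf L,\mathbf L\cdot\mathbf s\}.
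$$

The eigenvalues of $\mathbf L\cdot\mathbf s$ are $\kappa_j=-2,-1,1$ for $j=0,1,2$. At fixed $j$, both $\mathbf L$ and $\mathbf s$ act as $\mathbf j/2$. Between different $j$, $\mathbf L$ acts as $-\mathbf s$. Thus

$$
\mathbf B_{jj}=a\Big[\frac32-\frac{3t}5(1+\kappa_j)\Big]\mathbf j,\qquad
\mathbf B_{jj'}=a\Big[1-\frac{3t}5(2-\kappa_j-\kappa_{j'})\Big]\mathbf s_{jj'} .\tag{8}
$$

We use the states $|J,j\rangle$ of Ref. [3]:

$$
\begin{aligned}
|\tfrac12,0\rangle&=-\sqrt{\tfrac13}\,|{}^2P\rangle+\sqrt{\tfrac23}\,|{}^4P\rangle,&
|\tfrac12,1\rangle&=\sqrt{\tfrac23}\,|{}^2P\rangle+\sqrt{\tfrac13}\,|{}^4P\rangle,\\
|\tfrac32,1\rangle&=-\sqrt{\tfrac16}\,|{}^2P\rangle+\sqrt{\tfrac56}\,|{}^4P\rangle,&
|\tfrac32,2\rangle&=\sqrt{\tfrac56}\,|{}^2P\rangle+\sqrt{\tfrac16}\,|{}^4P\rangle .
\end{aligned}
$$

The operator $\mathbf s\cdot\mathbf S_Q$ equals $-1$ on ${}^2P$ and $1/2$ on ${}^4P$. Its off-diagonal elements are then $1/\sqrt2$ for $J=1/2$ and $\sqrt5/4$ for $J=3/2$. In order of increasing $j$, the mass matrices are

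$$
H_{1/2}=\begin{pmatrix}E_0&v_1\\v_1&M_*\end{pmatrix},\qquad
H_{3/2}=\begin{pmatrix}M_*+\Delta_1&v_3\\v_3&M_{5/2}-\Delta_2\end{pmatrix},\tag{9}
$$

with $M_*=E_1-\frac23\Delta_1$, $M_{5/2}=E_2+\frac25\Delta_2$ and

$$
\Delta_1=\frac94a,\quad
\Delta_2=\Big(\frac{15}4-3t\Big)a,\quad
v_1=\frac{1-3t}{\sqrt2}\,a,\quad
v_3=\frac{\sqrt5}4\Big(1-\frac{6t}5\Big)a.\tag{10}
$$

These agree with the matrices of Ref. [5] after the substitution given above. The splitting $\Delta_1$ does not depend on $t$.

*Relation to the ground state.* For $L=0$, Eq. (4) reduces to $m_sm_Q\mathbf B=\frac23\langle\sigma\rangle_0\,\mathbf s$. The ground-state splitting is therefore

$$
\Delta_0\equiv M(\Omega_Q^*)-M(\Omega_Q)=\frac{\langle\sigma\rangle_0}{m_sm_Q}.
$$

We now prove that, under (a), (b) and (d),

$$
\boxed{\Delta_1\le\tfrac34\Delta_0},\qquad\text{and also}\quad\Delta_1\ge\tfrac9{16}\Delta_0\ \text{ if $U$ is convex.}\tag{11}
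$$

The first two steps are monotonicity properties of the type developed by Grosse and Martin [14]. We include their proofs.

In units where twice the reduced mass is one, let $h_L=-\partial_r^2-\frac2r\partial_r+L(L+1)/r^2+U$, with $h_LR_L=\epsilon_LR_L$ and $R_L>0$. Differentiating the $L=0$ equation, and applying $h_1$ to $rR_0$, gives

$$
(h_1-\epsilon_0)(-R_0')=U'R_0,\qquad(h_1-\epsilon_0)(rR_0)=-2R_0'.\tag{12}
$$

First, $z=-R_0'/(rR_0)$ is positive and nonincreasing. To see this, take $k\ge0$ and put $f_k=(z-k)\,rR_0$. Equation (12) yields

$$
(h_1-\epsilon_0+2k)f_k=(U'/r-2k^2)\,rR_0 .\tag{13}
$$

The operator on the left is positive definite. Multiply by $r^2f_k$ and integrate over a maximal interval on which $f_k$ has one strict sign. The boundary terms vanish and the result is positive. So $U'/r-2k^2$ has the sign of $f_k$ somewhere in that interval.

For $k=0$ this gives $z\ge0$. If $z(r_a)<z(r_b)$ for some $r_a<r_b$, choose $k$ between these two values. Then $U'/r$ is below $2k^2$ at one point and above it at a later point, which contradicts (d). Finally, $z$ cannot reach zero, since $R_0$ would be constant from there on.

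Second, $g=R_1/(rR_0)$ is nondecreasing. By Eq. (12), the Wronskian $w=r^4R_0^2\,g'$ of $rR_0$ and $R_1$ satisfies

$$
w'=r^3R_0R_1\,[\,2z-(\epsilon_1-\epsilon_0)\,].\tag{14}
$$

The bracket is nonincreasing, and $w$ vanishes at $0$ and at $\infty$. Hence $w\ge0$.

Third, consider the probability densities $p_0=-\frac23r^3R_0R_0'$ and $p_1=r^2R_1^2$. Their ratio $p_1/p_0=3g^2/(2z)$ is nondecreasing. Using $r^2\sigma=(r^2W')'$ and integrating by parts, we have

$$
\Delta_0=\frac3{m_sm_Q}\int\frac{W'}r\,p_0\,dr,\qquad
3a=\frac3{m_sm_Q}\int\frac{W'}r\,p_1\,dr.\tag{15}
$$

There is a radius $r_*$ with $p_1\le p_0$ below it and $p_1\ge p_0$ above it. Since $W'/r$ is nonincreasing,

$$
\int\Big[\frac{W'(r)}r-\frac{W'(r_*)}{r_*}\Big](p_1-p_0)\,dr\le0 .
$$

Thus $3a\le\Delta_0$, which is the first inequality in Eq. (11). For oscillator wave functions $g$ and $z$ are constant, so $p_1=p_0$ and equality holds for every $V$.

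For the second inequality, insert Eq. (6) into Eq. (15). The two integrals become $\int\sigma(x)\,x^2K_i(x)\,dx$, with $K_i(x)=\int_x^\infty p_i\,r^{-3}dr$. The ratio $K_1/K_0$ is a weighted mean of $p_1/p_0$ over $r>x$, so it is nondecreasing. The standard identities $R_0^2(0)=\langle U'\rangle_0$ and $4\langle r^{-3}\rangle_1=\langle U'\rangle_1$ [15] then give

$$
\frac{3a}{\Delta_0}\ge\frac{K_1(0)}{K_0(0)}=\frac{3\langle r^{-3}\rangle_1}{R_0^2(0)}=\frac34\,\frac{\langle U'\rangle_1}{\langle U'\rangle_0}.\tag{16}
$$

For convex $U$, both $U'$ and $R_1/R_0=rg$ are nondecreasing, so $\langle U'\rangle_1\ge\langle U'\rangle_0$. This completes the proof.

## III. RESULTS AND ANALYSIS

### A. $1P$ states

#### 1. $J^P=1/2^-$ states

The width $\Gamma_0$ is larger than the mixing element $v_1$, so it must be included before the matrix is diagonalized. We replace $E_0$ by $E_0-i\Gamma_0/2$, where both numbers are evaluated at the narrow pole. The real part of the $\Xi_b\bar K$ self-energy is absorbed in $E_0$. Since $E_0$ is free, a subthreshold partner [10] is allowed.

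Write the narrow pole as $M_{1/2}-i\Gamma/2$, and put $\delta=M_{1/2}-M_*$ and $D=M_{1/2}-E_0$. The secular equation is

$$
\delta-\frac i2\Gamma=\frac{v_1^2}{D+\frac i2(\Gamma_0-\Gamma)} .\tag{17}
$$

Its modulus, real part and imaginary part give, for every $D$,

$$
\delta^2+\frac{\Gamma^2}4=\frac{v_1^2\,\Gamma}{\Gamma_0-\Gamma},\qquad
|\delta|\le\frac{v_1^2}{\Gamma_0-\Gamma},\qquad
\Gamma(\Gamma_0-\Gamma)\le4v_1^2 .\tag{18}
$$

This is the known mechanism of resonance trapping [16]. A broader partner makes the narrow state narrower and shifts it less.

Equations (7) and (10) give $|v_1|\le\sqrt2\,a$. With $\Gamma<3.1$ MeV and $\Gamma_0\ge40$ MeV, the first relation in Eq. (18) implies

$$
|\delta|\le0.41\,a.\tag{19}
$$

The two $1/2^-$ widths add up to $\Gamma_0$. An assignment in which both lower peaks have $J=1/2$ [5,6] therefore needs $\Gamma_0\lesssim6$ MeV. That is incompatible with (c) and with the decay calculations of Refs. [3,4].

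#### 2. $J^P=3/2^-$ and $5/2^-$ states

The $D$-wave widths are small, and we neglect them in $H_{3/2}$. In a real symmetric $2\times2$ matrix, each eigenvalue differs from the diagonal entry of its dominant component by at most the modulus of the off-diagonal entry. For $0\le t\le1$ we have $|v_3|\le0.56\,a$. Also, $\Delta_2-|v_3|$ is smallest at $t=1$. Labeling the physical states by their dominant $j$, we obtain

$$
\begin{aligned}
M(\tfrac32,1)-M(\tfrac12,1)&\ge\Delta_1-|v_3|-|\delta|\ge1.28\,a>0,\\
M(\tfrac52,2)-M(\tfrac32,2)&\ge\Delta_2-|v_3|\ge0.63\,a>0.
\end{aligned}\tag{20}
$$

These inequalities use only (a)–(c) and hold for all $E_j$. With the doublet labels of Ref. [3], they leave a single possibility:

$$
\boxed{\Omega_b(6316):\tfrac12^-,\quad\Omega_b(6330):\tfrac32^-,\quad\Omega_b(6340):\tfrac32^-,\quad\Omega_b(6350):\tfrac52^-}\tag{21}
$$

#### 3. Assignment without doublet labels

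The labels of Ref. [3] rest on poorly measured widths, so we next drop them. There are twelve ways to distribute the spins $1/2,3/2,3/2,5/2$ over the four peaks. Let $M_-<M_+$ be the two $3/2^-$ masses, and define

$$
X=M_--M_*,\qquad Y=M_+-M_*,\qquad T=M_-+M_+-M_*-M_{5/2}.
$$

The trace and determinant of $H_{3/2}$ give

$$
T=\Delta_1-\Delta_2=3a\big(t-\tfrac12\big),\qquad
(\Delta_1-X)(Y-\Delta_1)=v_3^2=\frac{(a-T)^2}{20}.\tag{22}
$$

In particular $X\le\Delta_1\le Y$.

We now use (d) and assume $\Delta_0\le35$ MeV. This is a weak requirement. Multiplying the measured $\Omega_c^*$–$\Omega_c$ splitting, 70.7 MeV, by the ratio $19.4/64.6$ of the $\Sigma_b$ and $\Sigma_c$ splittings [17] gives 21 MeV. The two estimates of Ref. [18] are 24 and 31 MeV.

Equations (11) and (19) then give $3a\le35$ MeV and $|\delta|\le4.8$ MeV. The observable combination $T_0=M_-+M_+-M_{1/2}-M_{5/2}=T-\delta$ must therefore satisfy

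$$
|T_0|\le\tfrac32a+|\delta|\le22.3\ \text{MeV}.\tag{23}
$$

The six choices of the $3/2^-$ pair give $T_0=\pm43.65$, $\pm24.83$ and $\pm4.49$ MeV, each with an error of 0.60 MeV. Only the last two choices pass, so eight orders are excluded. We examine the other four, with all masses in MeV.

- For $(5/2,3/2,3/2,1/2)$ we have $Y=-10.17+\delta<0$. This contradicts $Y\ge\Delta_1>0$.
- For $(3/2,5/2,1/2,3/2)$ we have $M_{5/2}-M_*=-9.41+\delta<0$. Hence $E_2<M_{5/2}<M_*<E_1$.
- For $(3/2,1/2,5/2,3/2)$ we have $X<0$. Since $v_3^2\le\frac5{81}\Delta_1^2$, Eq. (22) gives $Y\le\frac{86}{81}\Delta_1<\frac{16}{15}\Delta_1$. With $Y=19.58+\delta$ and $T=-4.49+\delta$, it follows that
$$
E_2-E_1=(M_{5/2}-M_*)-\tfrac{16}{15}\Delta_1+\tfrac25T<-11.9+0.4\,\delta<0 .
$$
- The order $(1/2,3/2,3/2,5/2)$ has solutions with $E_2>E_1$.

Thus Eq. (21) is the only order in which the $j=2$ centroid lies above the $j=1$ centroid. Table I lists all solutions of Eq. (22) with $a>0$ for the three orders not yet excluded.

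**TABLE I.** Solutions for $\delta=0$. Spins and dominant $j$ are listed in order of increasing mass. Energies are in MeV.

| | $J$ | $j$ | $3a$ | $t$ | $E_2-E_1$ |
|---|---|---|---|---|---|
| A | 1/2, 3/2, 3/2, 5/2 | 1, 1, 2, 2 | 19.6 | 0.73 | $+20.4$ |
| A′ | 1/2, 3/2, 3/2, 5/2 | 1, 2, 1, 2 | 31.8 | 0.64 | $+10.6$ |
| B | 3/2, 1/2, 5/2, 3/2 | 2, 1, 2, 1 | 25.8 | 0.33 | $-13.0$ |
| C | 3/2, 5/2, 1/2, 3/2 | 2, 2, 1, 1 | 13.4 | 0.17 | $-21.9$ |

Solution A′ has the same spins as A but requires $\Delta_0\gtrsim31$ MeV. The inverted solutions B and C meet two further difficulties.

First, B needs $\Delta_0\gtrsim26$ MeV, and C needs $\Delta_0\lesssim18$ MeV if $U$ is convex. Only A accommodates the scaling estimate of 21 MeV in that case.

Second, in B and C the $\Omega_b(6350)$ contains less than 1% of $j=2$. With the $D$-wave strength of Ref. [3], its $\Xi_b\bar K$ width from mixing is below 0.03 MeV, whereas the measured width is $2.5\sigma$ from zero [2]. These points disfavor inversion but do not prove that it is absent.

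#### 4. Mixing and widths

We take solution A and $\Gamma_0=126$ MeV [3]. Equations (10) and (22) give $v_1=-(T+a/2)/\sqrt2$ and $v_3=(a-T)/(2\sqrt5)$. With statistical errors,

$$
a=6.5\pm0.2\ \text{MeV},\quad t=0.73\pm0.03,\quad v_1=-5.5\pm0.5\ \text{MeV},\quad v_3=0.46\pm0.11\ \text{MeV}.\tag{24}
$$

Equation (18) then limits the shift self-consistently to $|\delta|<0.3$ MeV.

The last relation in Eq. (18) becomes

$$
\Gamma[\Omega_b(6316)\to\Xi_b\bar K]\le1.0\pm0.2\ \text{MeV},\tag{25}
$$

for every position of the broad state. The bound is reached when $E_0\simeq M_*$, and it scales approximately as $120\ \text{MeV}^2/\Gamma_0$. A real mixing angle, as used in Refs. [3,4], would be near $45^\circ$ for $E_0\simeq M_*$ and would give a width near 60 MeV. The narrowness of $\Omega_b(6316)$ therefore requires no tuning of that angle.

For the $3/2^-$ pair, $\sin2\theta=2v_3/(M_+-M_-)$ gives $\theta=2.8^\circ\pm0.7^\circ$, so $\Omega_b(6340)$ is almost pure $j=2$. Its angle in the $L$-$S$ basis of Ref. [3] is $24.1^\circ+\theta\simeq27^\circ$.

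With the $D$-wave width of about 1.3 MeV at 6330 MeV [3], mixing gives $\Omega_b(6330)$ a $\Xi_b\bar K$ width of only about 3 keV. Direct $1/m_b$ decay amplitudes, which we have not calculated, may contribute as much or more. Radiative decays should compete with this mode, so the yield of this peak is a sensitive test of the picture.

Eliminating $t$ from Eq. (10) gives $2\sqrt5\,v_3-\sqrt2\,v_1=\frac23\Delta_1$, which can be compared with a numerical three-body calculation. The bare masses of Ref. [10] give $\Delta_1=19$ MeV, and the quoted mixing elements have magnitudes 5 and 1 MeV. With the signs of Eq. (24), the two sides are 11.5 and 12.7 MeV, which agree within the rounding.

### B. $1S$ states

Solution A has $\Delta_1=14.68\pm0.42$ MeV, with a further uncertainty of 0.3 MeV from $\delta$. Equation (11) then predicts

$$
M(\Omega_b^*)-M(\Omega_b)\ge19.6\pm0.7\ \text{MeV}.\tag{26}
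$$

This also holds for A′, whose $\Delta_1$ is larger. For solution A the bound is an equality with oscillator wave functions. For convex $U$ the splitting is at most $26.1\pm0.9$ MeV, which places $\Omega_b^*$ between about 6065 and 6072 MeV.

Equation (11) can already be checked elsewhere. Assign $\Omega_c(3000)$, $\Omega_c(3050)$, $\Omega_c(3065)$ and $\Omega_c(3090)$ [19] as in solution A, and set $\delta=0$. Equation (22) gives $t=0.88$ and $\Delta_1=49.8$ MeV. The ratio $\Delta_1/\Delta_0=0.70$ lies between $9/16$ and $3/4$.

For a spin-0 diquark, $\mathbf B=a\mathbf L$ and the $1P$ splitting is $3a/2$. If $\Lambda_Q$ and $\Sigma_Q$ share their spatial wave functions, the ratio of this splitting to the $\Sigma_Q^*$–$\Sigma_Q$ splitting must be at most $1/2$, and at least $3/8$ for convex $U$. The measured ratio [17] is $7.9/19.4=0.41$ for bottom. For charm it is $35.8/64.6=0.55$. This exceeds the bound by 11% and indicates the size of the neglected corrections for charm.

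### C. $1D$ states

Equation (5) also holds for $L=2$, with its own parameters $a_D$ and $t_D$ obeying Eq. (7). By the projection theorem, the doublet splitting before mixing is $(j+\frac12)\langle\mathbf B\cdot\mathbf j\rangle/[j(j+1)]$. Since $\mathbf n\cdot\mathbf L=0$,

$$
\mathbf B\cdot\mathbf j=a_D\big\{j(j+1)+\mathbf s\cdot\mathbf j-3t_D[\mathbf s\cdot\mathbf j-(\mathbf n\cdot\mathbf s)^2]\big\}.
$$

For $j=1,2,3$ one has $\mathbf s\cdot\mathbf j=-1,1,4$. The transverse fractions of the vector spherical harmonics give $\langle(\mathbf n\cdot\mathbf s)^2\rangle=1/3,\,1,\,4/7$. Therefore

$$
\Delta_1^D=\Big(\frac34+3t_D\Big)a_D,\qquad
\Delta_2^D=\frac{35}{12}a_D,\qquad
\Delta_3^D=\Big(\frac{14}3-3t_D\Big)a_D .\tag{27}
$$

All three are positive, and

$$
\Delta_1^D+\Delta_3^D=\tfrac{13}7\,\Delta_2^D .\tag{28}
$$

Under (d), the Wronskian $r^2(R_1R_2'-R_2R_1')$ has derivative $r^2R_1R_2[4/r^2-(\epsilon_2-\epsilon_1)]$. As after Eq. (14), this shows that $R_2/R_1$ is nondecreasing. Since $W'/r$ is nonincreasing, $a_D\le a$. Solution A then gives $\Delta_2^D\lesssim19$ MeV.

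## IV. SUMMARY

For $\lambda$-mode $\Omega_b$ states, the chromomagnetic interaction of the $b$ quark depends on two parameters, $a>0$ and $0\le t\le1$. This forces the higher spin to be heavier in both $1P$ doublets. It removes the ambiguity left in Ref. [3] and gives $J^P=1/2^-,3/2^-,3/2^-,5/2^-$ for the four peaks. The same order follows without doublet labels if $\Delta_0\le35$ MeV and $E_2>E_1$.

We also proved that $\Delta_1\le\frac34\Delta_0$ for all potentials in the class considered, which gives a lower bound on the $\Omega_b^*$ mass. The four measured masses determine both mixing elements and bound the $\Xi_b\bar K$ width of $\Omega_b(6316)$. The $1D$ splittings obey the sum rule (28).

These statements follow from assumptions (a)–(d); they are not theorems of QCD. We have neglected terms of relative order $m_s/m_b\simeq0.1$, orbital excitation of the diquark, and hadron-loop shifts that differ within a doublet. The quoted errors do not include these effects. In Ref. [10] the loops reduce the $j=1$ splitting by about 4 MeV without reversing it. The analysis also requires the two lower peaks to be confirmed. A measurement of $\Omega_b^*\to\Omega_b\gamma$ would test Eq. (26) and discriminate among the solutions in Table I.
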